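\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[allcolors=blue,colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\epsilon}
\newcommand{\na}{\nabla}
\newcommand{\var}{\varphi}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\U}{\mathcal U}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Multi-peak solutions by a direct argument]{Multi-peak positive solutions to Kirchhoff equations: a short direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo, Peng, Wang and Xiang proved that, for $1<p<5$ and small $\ep>0$, the equation
\[
-\Big(\ep^{2}a+\ep b\int_{\R^{3}}|\na u|^{2}\Big)\Delta u+V(x)u=u^{p}\qquad\text{in }\R^{3}
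\]
has a positive solution with a peak near each of $k$ given strict local minima of $V$. We give a short, self-contained proof. Taking the Dirichlet energies in the $k$ wells as coordinates, we compare the energy functional with an explicit cubic polynomial in $k$ variables, and one gradient flow then produces the solution. The proof needs no reduction, no penalization, and neither existence, uniqueness nor nondegeneracy of ground states.
\end{abstract}

\maketitle

\section{Introduction and main result}

Fix $a,b>0$ and $1<p<5$. This note deals with the problem
\begin{equation}\label{eq:K}
-\Big(\ep^{2}a+\ep b\int_{\R^{3}}|\na u|^{2}\Big)\Delta u+V(x)u=u^{p},\quad u>0\quad\text{in }\R^{3},
\end{equation}
where $\ep>0$ is small. The nonlocal coefficient comes from Kirchhoff's model of a vibrating string \cite{Ki}.

For $b=0$, \eqref{eq:K} is the semiclassical Schr\"odinger equation. Following Floer and Weinstein \cite{FW}, Oh \cite{Oh} built its multi-peak solutions by Lyapunov--Schmidt reduction. Variational constructions are due to Gui \cite{Gui}, del Pino and Felmer \cite{DF}, and Byeon and Jeanjean \cite{BJ2}. For $b>0$, single-peak solutions were found by He and Zou \cite{HZ}, by Figueiredo, Ikoma and Santos J\'unior \cite{FIS}, and by Li et al.\ \cite{LLPWX}, among others. Multi-peak solutions were first obtained by Luo, Peng, Wang and Xiang \cite{LPWX}, in the following sense.

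\begin{definition}\label{def:peak}
A family $u_\ep$ of solutions of \eqref{eq:K} is a $k$-peak solution concentrating at $a_1,\dots,a_k\in\R^3$ if

\textup{(i)} $u_\ep$ has local maximum points $y_\ep^1,\dots,y_\ep^k$ with $y_\ep^i\to a_i$ as $\ep\to0$;

\textup{(ii)} for each $\tau>0$ there is $R$ such that $u_\ep\le\tau$ outside $\bigcup_iB_{R\ep}(y_\ep^i)$;

\textup{(iii)} $\int_{\R^3}(\ep^2a|\na u_\ep|^2+u_\ep^2)\le C\ep^3$.
\end{definition}

Our hypotheses on the potential are these.

\smallskip
(V1) $V\in L^\infty(\R^3)$ and $V_0:=\inf V>0$.

(V2) There are pairwise disjoint closed balls $\bar B_r(a_1),\dots,\bar B_r(a_k)$ on which $V$ is continuous, and $V(x)>V_i:=V(a_i)$ for $0<|x-a_i|<r$.

\begin{theorem}\label{thm:main}
Under \textup{(V1)} and \textup{(V2)}, problem \eqref{eq:K} has, for all sufficiently small $\ep>0$, a $k$-peak solution concentrating at $a_1,\dots,a_k$.
\end{theorem}

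This is the main theorem of \cite{LPWX}, except that there $V$ is also required to be H\"older continuous near each $a_i$.

Three approaches to such results are known to us. The proof in \cite{LPWX} is a Lyapunov--Schmidt reduction. It rests on Kwong's theorem \cite{Kw}, the nondegeneracy of a nonlocal limiting system, and the uniform invertibility of a linearized operator. Hu and Shuai \cite{HS} treat general nonlinearities variationally, in the line of \cite{BJ1,BJ2,FIS}. That method penalizes the functional and works near the set of ground states, whose compactness and uniform decay must be established first. Finally, Deng, Shuai and Zhong \cite{DSZ} transfer multi-peak solutions of the Schr\"odinger equation to \eqref{eq:K} by changing the small parameter. This step is short, but it takes the Schr\"odinger theorem as input, and it needs the solutions to depend continuously on the parameter \cite[Lemma 4.1]{DSZ}. Their multi-peak existence theorem accordingly concerns $C^1$ potentials with a prescribed expansion at each $a_i$, and does not cover (V2).

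The proof below uses none of this machinery. It also applies unchanged when $b=0$, so the Schr\"odinger case is proved along the way. The idea is to describe a function by its Dirichlet energies $t_1,\dots,t_k$ in the $k$ wells, and not by its distance to an approximate solution. In these coordinates the energy is compared with the polynomial $h$ in \eqref{eq:h}, which has a unique maximum point $t^*$. Functions with coordinates $t^*$ and small tails have energy at least $h(t^*)-O(\ep^2)$. On the other hand, dilating $k$ compactly supported bumps realizes every $t$ near $t^*$ with energy close to $h(t)$. We let this family descend along the gradient flow. By Brouwer's theorem it always contains a function with coordinates $t^*$, so the descent must stall at a critical point.

The outline of the argument, with dilations and a gradient bound on a shell that confines the flow, is that of Byeon and Jeanjean \cite{BJ1,BJ2}; shell arguments go back to S\'er\'e \cite{Se} and to Coti Zelati and Rabinowitz \cite{CR}. The extremal problem \eqref{eq:mu} is that of \cite{CGM,BL}. Dilations were applied to Kirchhoff equations by Azzollini \cite{Az}, and the limiting system was identified in \cite{LPWX}. Penalization is also avoided in \cite{BT,CT}, by means of a center of mass and a separate deformation of the tails. What we believe to be new is the neighborhood \eqref{eq:U}, defined without reference to ground states, together with the elementary lower bound on it in Lemma \ref{lem:lower}. We have not been able to compare these details with the text of \cite{HS}.

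Section \ref{sec:form} determines the form and location of almost critical points. Section \ref{sec:est} contains four short estimates, and Section \ref{sec:proof} proves the theorem.

Integrals without a domain are over $\R^3$, and $C$ denotes constants independent of $\ep$. We write $u_+=\max\{u,0\}$, $H=H^1(\R^3)$, $\|u\|^2=\int(|\na u|^2+u^2)$, and
\[
T(u)=\int|\na u|^2,\qquad G_m(u)=\int\Big(\frac{u_+^{p+1}}{p+1}-\frac m2u^2\Big),\qquad \Phi(s)=\frac a2s+\frac b4s^2 .
\]
Apart from the theorems of Sobolev, Rellich and Brouwer and the maximum principle, we use three textbook facts.

\smallskip
(P) \emph{Pohozaev's identity} \cite[Proposition 1]{BL}. If $c,m>0$ and $w\in H$ solves $-c\Delta w+mw=w_+^p$, then $cT(w)=6G_m(w)$.

(L) \emph{Lions' lemma} \cite[Lemma 1.21]{Wi}. If $u_n$ is bounded in $H$ and $\sup_y\int_{B_1(y)}u_n^2\to0$, then $u_n\to0$ in $L^q(\R^3)$ for $2<q<6$.

(R) \emph{Regularity} (subcritical bootstrap and strong maximum principle; see \cite[Chapters 8, 9]{GT}). If $c\ge a$, $V_0\le W(x)\le\|V\|_\infty$, and $u\in H\setminus\{0\}$ solves $-c\Delta u+Wu=u_+^p$, then $u>0$ and $\|u\|_{C^1(\R^3)}$ is bounded in terms of $\|u\|$, $a$, $p$ and $\|V\|_\infty$. In particular $u\to0$ at infinity.

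\section{The form and locations of almost critical points}\label{sec:form}

Let $0<\ep\le1$. By (R), if $v\ne0$ is a critical point of
\[
I_\ep(v)=\Phi(T(v))+\frac12\int V(\ep x)v^2-\frac1{p+1}\int v_+^{p+1},\qquad v\in H,
\]
then $v(x/\ep)$ solves \eqref{eq:K}. We identify $I_\ep'$ with the gradient in $H$. It is Lipschitz on bounded sets.

For $m>0$ define $\mu(m)>0$ by
\begin{equation}\label{eq:mu}
\frac1{6\mu(m)^2}=\sup_{u\in H\setminus\{0\}}\frac{G_m(u)}{T(u)^3}.
\end{equation}
The supremum is positive, and it is finite because $G_m(u)\le C\int u^6\le CT(u)^3$. Substituting $m^{1/(p-1)}u$ for $u$ gives $\mu(m)=m^{(5-p)/(2p-2)}\mu(1)$, so $\mu$ is strictly increasing. Put $\mu_i=\mu(V_i)$ and
\begin{equation}\label{eq:h}
h(t)=\Phi(t_1+\dots+t_k)-\sum_{i=1}^k\frac{t_i^3}{6\mu_i^2},\qquad t\in[0,\infty)^k .
\end{equation}
Since $s/\sqrt{a+bs}$ increases strictly from $0$ to $\infty$, there is a unique $S_*>0$ with $S_*=(\mu_1+\dots+\mu_k)\sqrt{a+bS_*}$. Set
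\[
c_*=a+bS_*,\qquad t_i^*=\mu_i\sqrt{c_*},\qquad E=h(t^*),
\]
so that $\sum_it_i^*=S_*$. Then \emph{$t^*$ is the only maximum point of $h$}. Indeed, $h\to-\infty$ at infinity, and $2\partial_ih=a+b\sum_jt_j-t_i^2/\mu_i^2$ is positive where $t_i=0$. So a maximum point exists and satisfies $t_i=\mu_i(a+b\sum_jt_j)^{1/2}$, and summing over $i$ gives $\sum_jt_j=S_*$. Note also that
\begin{equation}\label{eq:E}
E=g(S_*),\qquad\text{where }\ g(s):=\Phi(s)-\frac{(a+bs)s}6=\frac a3s+\frac b{12}s^2 .
\end{equation}

Next we localize. Take a smooth $\vartheta:\R^3\to[0,\pi/2]$, compactly supported in $\bigcup_iB_r(a_i)$ and equal to $\pi/2$ on $\bigcup_iB_{r/2}(a_i)$. Suppressing $\ep$ from the notation, let
\begin{gather*}
\zeta_0(x)=\cos\vartheta(\ep x),\qquad \zeta_i(x)=\mathbf 1_{B_r(a_i)}(\ep x)\sin\vartheta(\ep x)\quad(1\le i\le k),\\
T_i(u)=T(\zeta_iu)\quad(0\le i\le k),\qquad A=\Big\{x:\ep x\notin\bigcup\nolimits_iB_{r/2}(a_i)\Big\}.
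\end{gather*}
Thus $\sum_{i=0}^k\zeta_i^2=1$, $|\na\zeta_i|\le C\ep$, and $\zeta_0=0$ outside $A$. Summing the identities
\begin{equation}\label{eq:loc}
T_i(u)=\int\na u\cdot\na(\zeta_i^2u)+\int|\na\zeta_i|^2u^2
\end{equation}
gives the familiar IMS localization estimate
\begin{equation}\label{eq:IMS}
T(u)\le\sum_{i=0}^kT_i(u)\le T(u)+C\ep^2\|u\|^2 .
\end{equation}

Let $q=12/(7-p)\in(2,6)$ and $\nu=\min\{a,V_0\}$. For measurable $D\subset\R^3$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\int_D|u|^{p-1}v^2\le\|u\|_{L^6(D)}^{p-1}\|v\|_{L^q(\R^3)}^2 .
\end{equation}
By Sobolev's inequality we can therefore fix $0<\rho<\min_it_i^*$ so small that, for $u,v\in H$,
\begin{equation}\label{eq:small}
2^p\int_D|u|^{p-1}v^2\le\frac\nu2\|v\|^2\qquad\text{if }\ \|u\|_{L^6(D)}\le2\rho\ \text{ or }\ T(u)\le2\rho .
\end{equation}
We shall work in the closed set
\begin{equation}\label{eq:U}
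\begin{gathered}
\U_\ep=\{u\in H:\ d_\ep(u)\le\rho,\ I_\ep(u)\le E+1\},\\
d_\ep(u)=\sum_{i=1}^k|T_i(u)-t_i^*|+T_0(u)+\|u\|_{L^6(A)} .
\end{gathered}
\end{equation}
For $u\in\U_\ep$ we have $T(u)\le S_*+\rho$ by \eqref{eq:IMS}, and then $\frac{V_0}4\int u^2\le I_\ep(u)+G_{V_0/2}(u)\le C$ by \eqref{eq:mu}. So all the sets $\U_\ep$ lie in one ball of $H$. On this ball $d_\ep$ is Lipschitz, with a constant $L$ independent of $\ep$.

\begin{lemma}\label{lem:rem}
Let $u_n\in\U_{\ep_n}$ and $I_{\ep_n}'(u_n)\to0$. Suppose $u_n=W_n+\var_n$, where $W_n=\sum_jw_j(\cdot-y_n^j)$ is a finite sum with $w_j\in H$, and $\var_n(\cdot+y_n^j)\wto0$ in $H$ for each $j$. Then
\[
\nu\|\var_n\|^2\le2^p\int|\var_n|^{p+1}+o(1).
\]
\end{lemma}

\begin{proof}
By Rellich's theorem, $|\var_n(\cdot+y_n^j)|\wto0$ in $L^2$ and in $L^{p+1}$. Hence $\int\na W_n\cdot\na\var_n$, $\int|W_n\var_n|$ and $\int|W_n|^p|\var_n|$ all tend to $0$. Now expand $\langle I_{\ep_n}'(u_n),\var_n\rangle=o(1)$ and use $(u_n)_+^p\le2^p(|W_n|^p+|\var_n|^p)$.
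\end{proof}

The next proposition is used twice: to confine the flow, and to locate the peaks.

\begin{proposition}\label{prop:form}
Let $\ep_n\to0$, $u_n\in\U_{\ep_n}$, $I_{\ep_n}'(u_n)\to0$ and $\limsup I_{\ep_n}(u_n)\le E$. Then, along a subsequence, there are points $y_n^i$ and positive solutions $w_i\in H$ of $-c_*\Delta w_i+V_iw_i=w_i^p$ such that
\[
\ep_ny_n^i\to a_i,\qquad T(w_i)=t_i^*,\qquad \Big\|u_n-\sum_{i=1}^kw_i(\cdot-y_n^i)\Big\|\to0 .
\]
In particular $d_{\ep_n}(u_n)\to0$ along this subsequence.
\end{proposition}

\begin{proof}
We pass to subsequences freely, and assume $a+bT(u_n)\to c$.

\emph{Each well contains a bump.} Let $1\le i\le k$. Testing $I'_{\ep_n}(u_n)$ with $\zeta_i^2u_n$ and using \eqref{eq:loc} and \eqref{eq:holder}, we get
\[
0<a(t_i^*-\rho)\le aT_i(u_n)\le C\|\zeta_iu_n\|_{L^q}^2+o(1).
\]
By (L) there are $y_n^i$ with $\liminf\int_{B_1(y_n^i)}(\zeta_iu_n)^2>0$. Hence $\ep_ny_n^i\to z_i\in B_r(a_i)$ and $u_n(\cdot+y_n^i)\wto w_i\ne0$. As $V$ is continuous at $z_i$, the limit solves $-c\Delta w_i+V(z_i)w_i=(w_i)_+^p$, and $w_i>0$ by (R). By (P) and \eqref{eq:mu}, $cT(w_i)\le T(w_i)^3/\mu(V(z_i))^2$. Thus
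\begin{equation}\label{eq:bump}
T(w_i)\ge\mu(V(z_i))\sqrt c\ge\mu_i\sqrt c .
\end{equation}

\emph{Nothing else is left.} Put $S=\sum_iT(w_i)$ and $\var_n=u_n-\sum_iw_i(\cdot-y_n^i)$. Since $|y_n^i-y_n^j|\to\infty$ for $i\neq j$, we have $\var_n(\cdot+y_n^i)\wto0$ for each $i$, and
\[
T(u_n)=S+T(\var_n)+o(1).
\]
So $c\ge a+bS$, and \eqref{eq:bump} gives $S\ge(\sum_i\mu_i)\sqrt{a+bS}$, that is, $S\ge S_*$. As $T(u_n)\le S_*+\rho$, it follows that $T(\var_n)\le2\rho$ for large $n$. Lemma \ref{lem:rem} and \eqref{eq:small} now give $\var_n\to0$ in $H$. In particular $c=a+bS$.

\emph{The bumps sit at the minima.} By the strong convergence and (P),
\[
g(S_*)=E\ge\lim I_{\ep_n}(u_n)=\Phi(S)-\sum_{i=1}^kG_{V(z_i)}(w_i)=\Phi(S)-\frac{cS}6=g(S).
\]
Since $g$ is strictly increasing on $[0,\infty)$, we get $S=S_*$ and $c=c_*$. So equality holds throughout \eqref{eq:bump}. This means $T(w_i)=t_i^*$ and $V(z_i)=V_i$, whence $z_i=a_i$ by (V2). Finally, $\operatorname{dist}(y_n^i,A)\to\infty$, so $T_i(u_n)\to t_i^*$ for $i\ge1$, while $T_0(u_n)\to0$ and $\|u_n\|_{L^6(A)}\to0$.
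\end{proof}

\section{Preliminary estimates}\label{sec:est}

\begin{lemma}\label{lem:shell}
There is $\alpha\in(0,1)$ such that $\|I_\ep'(u)\|\ge\alpha$ whenever $\ep\le\alpha$, $\rho/2\le d_\ep(u)\le\rho$ and $I_\ep(u)\le E+\alpha$.
\end{lemma}

\begin{proof}
Counterexamples with $\alpha=1/n$ would contradict Proposition \ref{prop:form}.
\end{proof}

\begin{lemma}\label{lem:PS}
For fixed $\ep$, every sequence $u_n\in\U_\ep$ with $I_\ep'(u_n)\to0$ has a convergent subsequence.
\end{lemma}

\begin{proof}
Assume $u_n\wto u$ and put $\var_n=u_n-u$, so that $\|\var_n\|_{L^6(A)}\le2\rho$. The complement of $A$ is bounded, so $\var_n\to0$ in $L^{p+1}$ there. Lemma \ref{lem:rem} (with $W_n=u$) and \eqref{eq:small} give $\nu\|\var_n\|^2\le\frac\nu2\|\var_n\|^2+o(1)$.
\end{proof}

\begin{lemma}\label{lem:lower}
If $u\in\U_\ep$ and $T_i(u)=t_i^*$ for $1\le i\le k$, then $I_\ep(u)\ge E-C\ep^2$.
\end{lemma}

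\begin{proof}
We split the three terms of $I_\ep$. By \eqref{eq:IMS} and $\Phi'\ge a/2$,
\[
\Phi(T(u))\ge\Phi(S_*+T_0(u))-C\ep^2\ge\Phi(S_*)+\frac a2T_0(u)-C\ep^2 .
\]
By (V1) and (V2), $\int V(\ep x)u^2\ge\sum_{i=0}^kV_i\int(\zeta_iu)^2$. Since $\zeta_1,\dots,\zeta_k$ have disjoint supports, Bernoulli's inequality gives
\[
\sum_{i=1}^k\zeta_i^{p+1}=(1-\zeta_0^2)^{\frac{p+1}2}\ge1-\frac{p+1}2\zeta_0^2 .
\]
Altogether,
\[
I_\ep(u)\ge\Big[\Phi(S_*)-\sum_{i=1}^kG_{V_i}(\zeta_iu)\Big]+\frac12\Big[\nu\|\zeta_0u\|^2-\int_A|u|^{p-1}(\zeta_0u)^2\Big]-C\ep^2 .
\]
The first bracket is at least $h(t^*)=E$ by \eqref{eq:mu}. The second is nonnegative by \eqref{eq:small}.
\end{proof}

Let $Q=\{t\in\R^k:\sum_i|t_i-t_i^*|\le\rho/2\}\subset(0,\infty)^k$.

\begin{lemma}\label{lem:upper}
Given $\sigma>0$, for all small $\ep$ there is a continuous map $\gamma:Q\to H$ with
\[
T_i(\gamma(t))=t_i\quad(1\le i\le k),\qquad d_\ep(\gamma(t))\le\rho/2,\qquad I_\ep(\gamma(t))\le h(t)+\sigma .
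\]
\end{lemma}

\begin{proof}
Under $u\mapsto u(\cdot/s)$, $T$ is multiplied by $s$ and $G_m$ by $s^3$. So, by density, there are $\psi_i\in C_c^\infty(\R^3)$ with $T(\psi_i)=1$ and $G_{V_i}(\psi_i)$ as close to $1/(6\mu_i^2)$ as we please. Let
\[
\gamma(t)(x)=\sum_{i=1}^k\psi_i\Big(\frac{x-a_i/\ep}{t_i}\Big).
\]
For small $\ep$ the $i$-th term is supported in $B_{r/(2\ep)}(a_i/\ep)$, which gives the first two claims. By the continuity of $V$ at $a_i$, as $\ep\to0$,
\[
I_\ep(\gamma(t))\to\Phi(t_1+\dots+t_k)-\sum_{i=1}^kt_i^3G_{V_i}(\psi_i)
\]
uniformly on $Q$. This gives the third.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proposition}\label{prop:exist}
For each $\sigma>0$ and all sufficiently small $\ep$, the functional $I_\ep$ has a critical point in $\U_\ep$ with energy at most $E+\sigma$.
\end{proposition}

\begin{proof}
We may decrease $\sigma$ so that $\sigma<\alpha$, $6L\sigma<\alpha\rho$, and $h\le E-3\sigma$ on $\partial Q$. Take $\ep\le\alpha$ so small that Lemma \ref{lem:upper} applies and $C\ep^2\le\sigma$ in Lemma \ref{lem:lower}. For $t\in Q$ let $\eta=\eta_t(s)$ solve
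\[
\dot\eta=-\big(I_\ep(\eta)-E+2\sigma\big)_+\,I_\ep'(\eta),\qquad\eta(0)=\gamma(t).
\]
The vector field is Lipschitz on bounded sets. Points of energy at most $E-2\sigma$ are at rest, and these include $\gamma(\partial Q)$. Along any orbit that moves, the energy stays in $[E-2\sigma,E+\sigma]$, and $\frac{d}{ds}I_\ep(\eta)=-\|I_\ep'(\eta)\|\,\|\dot\eta\|$.

No orbit leaves $\U_\ep$. Otherwise there would be an interval $[s_1,s_2]$ on which $d_\ep(\eta)$ passes from $\rho/2$ to $\rho$ while staying between these values, and Lemma \ref{lem:shell} would give
\[
\frac\rho2\le L\int_{s_1}^{s_2}\|\dot\eta\|\,ds\le\frac L\alpha\big(I_\ep(\eta(s_1))-I_\ep(\eta(s_2))\big)\le\frac{3L\sigma}\alpha<\frac\rho2 .
\]
Since $\U_\ep$ is bounded, $\eta_t(s)$ exists for all $s\ge0$ and is continuous in $t$.

Let $n\ge1$. The continuous map $t\mapsto(T_1,\dots,T_k)(\eta_t(n))$ from $Q$ to $\R^k$ is the identity on $\partial Q$. By Brouwer's theorem it takes the value $t^*$ at some $t$. For this $t$, Lemma \ref{lem:lower} gives $I_\ep(\eta_t(n))\ge E-\sigma$. So $I_\ep(\eta_t(s))-E+2\sigma\ge\sigma$ on $[0,n]$, and
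\[
\sigma\int_0^n\|I_\ep'(\eta_t(s))\|^2\,ds\le I_\ep(\eta_t(0))-I_\ep(\eta_t(n))\le2\sigma .
\]
Hence there is $u_n\in\U_\ep$ with $I_\ep(u_n)\le E+\sigma$ and $\|I_\ep'(u_n)\|^2\le2/n$. Lemma \ref{lem:PS} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For small $\ep$, the critical points of $I_\ep$ in $\U_\ep$ form a nonempty compact set, by Proposition \ref{prop:exist} and Lemma \ref{lem:PS}. Let $v_\ep$ be one of least energy. Then $\limsup_{\ep\to0}I_\ep(v_\ep)\le E$. Since $T_1(v_\ep)>0$, the function $u_\ep(x)=v_\ep(x/\ep)$ is a positive solution of \eqref{eq:K}. The bound $\|v_\ep\|\le C$ gives (iii).

Let $x_\ep^i$ maximize $v_\ep$ over $\bar B_{r/\ep}(a_i/\ep)$, and put $y_\ep^i=\ep x_\ep^i$. Every sequence $\ep_n\to0$ has a subsequence along which $v_{\ep_n}$ is as in Proposition \ref{prop:form}. The difference $v_{\ep_n}-\sum_iw_i(\cdot-y_n^i)$ is bounded in $C^1$ by (R) and tends to $0$ in $L^2$, so it tends to $0$ uniformly. Since each $w_i$ is positive and vanishes at infinity, $x_{\ep_n}^i-y_n^i$ is bounded.

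As the sequence $\ep_n$ was arbitrary, two things follow. First, $y_\ep^i\to a_i$. So $y_\ep^i$ is interior to $B_r(a_i)$ for small $\ep$, and (i) holds. Second, there is $R$ such that, for all small $\ep$,
\begin{equation}\label{eq:out}
v_\ep^{p-1}\le V_0/2\qquad\text{outside }\bigcup\nolimits_iB_R(x_\ep^i).
\end{equation}
In that region $-c_\ep\Delta v_\ep+\frac{V_0}2v_\ep\le0$, where $c_\ep=a+bT(v_\ep)\le C$. Fix $\lambda>0$ with $c_\ep\lambda^2\le V_0/2$ for all these $\ep$. Then $\sum_ie^{-\lambda|x-x_\ep^i|}$ is a supersolution in the same region, and $v_\ep\le C$ on the balls. The maximum principle gives
\[
u_\ep(x)\le C\sum_{i=1}^ke^{-\lambda|x-y_\ep^i|/\ep}\qquad\text{in }\R^3,
\]
which implies (ii).
\end{proof}

\begin{remark}
The finer description in \cite{LPWX} follows if one now quotes \cite{GNN,Kw}: up to translation, $-c_*\Delta w+V_iw=w^p$ has exactly one positive solution in $H$, and it is radial with negative radial derivative away from the origin. We may then take $w_i$ to be this solution. Since $c_*=a+b\sum_jT(w_j)$, the $w_i$ solve the limiting system of \cite{LPWX}. Moreover $x_{\ep_n}^i-y_n^i\to0$ in the proof above, so
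\[
u_\ep=\sum_{i=1}^kw_i\Big(\frac{x-y_\ep^i}\ep\Big)+\var_\ep,\qquad\int(\ep^2|\na\var_\ep|^2+\var_\ep^2)=o(\ep^3).
\]

If $V$ is H\"older continuous near the $a_i$, as in \cite{LPWX}, then $u_\ep$ has no other local maxima. Indeed, Schauder estimates give $v_\ep(\cdot+x_\ep^i)\to w_i$ in $C^2(\bar B_R(0))$. Also $w_i''(0)<0$, since otherwise $w_i(0)^{p-1}=V_i$ and the radial equation would force $w_i$ to be constant. So for small $\ep$ the only critical point of $v_\ep$ in $\bar B_R(x_\ep^i)$ is $x_\ep^i$. Outside these balls $\Delta v_\ep>0$ almost everywhere by \eqref{eq:out}, which excludes local maxima.
\end{remark}

\end{document}
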